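\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amssymb,amsmath,amsthm,fullpage,algorithm,algpseudocode,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\hG}{\widehat G}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\hs}{h_{\mathrm{slab}}}
\newcommand{\hg}{h_{\mathrm{grid}}}

\begin{document}
\title{Two Rounds Suffice for Distributed Estimation of\\ Semi-parametric Binary Response Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the $p$ coefficients of a binary response model with median-zero noise, when $n=mL$ observations are stored on $L$ machines. The multiround smoothed maximum score estimator of Chen, Jing, Liu and Zhang reaches the rate $(p/n)^{\alpha/(2\alpha+1)}$ in $O(\log\log n)$ rounds, given an initial estimator and $p=O(m^c)$ with $c<1$. We show that two rounds, with messages of the same order of length, attain the minimax rate $(p/n)^{s/(2s+1)}$ for all $m$, $L$ and $p\le n$. The smoothness index $s$ equals $\alpha+1$ under their assumptions. In general, neither the number of rounds nor the quadratic message length can be reduced. For one round we determine the minimax rate, up to logarithmic factors, as a function of $m$, $L$, $p$ and the message length. For messages of $p^{2-\varepsilon}$ bits we show that order $\log\log n$ rounds can be necessary. That many rounds suffice with one vector per message once $m/p$ exceeds a power of $\log n$.
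\end{abstract}

\section{Introduction}

A purchase, a diagnosis or a vote is often described by a latent index that crosses a threshold. If only the median of the noise is specified, one obtains the semiparametric binary response model
\begin{equation}\label{eq:model}
Y=\mathrm{sign}(X+Z^\top\beta^*+\epsilon),\qquad \mathrm{median}(\epsilon\mid X,Z)=0,\qquad \beta^*\in\R^p .
\end{equation}
The maximum score estimator of \citet{manski} converges at the cube-root rate \citep{kim}. The smoothed maximum score estimator (SMSE) of \citet{hor92} converges faster when the model is smooth.

Suppose that $n=mL$ independent observations from \eqref{eq:model} are divided equally among $L$ machines. The strongest guarantees that we know for this problem are due to \citet{cjlz}, henceforth CJLZ. Their main result (Theorem 3.3 there) concerns Newton iterations with shrinking bandwidths, in which every machine sends a gradient and a $p\times p$ Hessian in every round. It assumes smoothness of order $\alpha\ge2$, the bound $p=O(m^c)$ for some $c<1$, and an initial estimator with error $O_\Prob((p/m)^{1/3})$. The error is then $O_\Prob((p/n)^{\alpha/(2\alpha+1)})$ after about
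\[
\log_2\Big(\frac{3\alpha}{2\alpha+1}\cdot\frac{\log(n/p)}{\log(m/p)}\Big)=O(\log\log n)
\]
rounds. They also show that the average of the local SMSEs behaves like the pooled SMSE if $L=o(m^{2(\alpha-1)/3}/(p\log m)^{(2\alpha+1)/3})$. These are properties of two particular algorithms. They leave open how much communication the problem itself requires.

We answer this question for a model class with smoothness index $s\ge2$. The contributions are as follows.
\begin{itemize}
\item \emph{Two rounds suffice} (Theorem~\ref{thm:two}). With $O(p^2)$ numbers per message, two rounds attain the minimax rate $(p/n)^{s/(2s+1)}$ of the pooled data. No initial estimator is assumed, and $m$, $L$ and $p\le n$ are arbitrary. The conditions of CJLZ allow $s=\alpha+1$, so the rate improves as well.
\item \emph{One round does not} (Theorems~\ref{thm:avg} and \ref{thm:one}). We find the one-round minimax rate up to logarithmic factors, in every dimension. An average of debiased local estimators attains the pooled rate for $L\le(m/p)^{s-1}$. Beyond this threshold no protocol with $O(p^2)$ numbers per message does, unless $m$ is so small that the machines can send essentially all their data.
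\item \emph{The quadratic message length is needed} (Theorems~\ref{thm:short-low} and \ref{thm:short-up}). With $p^{2-\varepsilon}$ bits per message, order $\log\log n$ rounds can be necessary. We attain this order with one vector per message.
\end{itemize}

The two-round estimator is simple, and most of the work lies in the other results. A machine can locate $\beta^*$ only up to $\delta=(p/m)^{s/(2s+1)}$, while the pooled estimator uses the observations within $(p/n)^{1/(2s+1)}$ of the true hyperplane. When the second scale is the smaller one, a machine does not know which of its observations matter. The difficulty in turning this into a lower bound is that the local data are correlated with the unknown hyperplane. We move the whole score onto a random subsample whose law is free of the parameter, and we reveal the other observations in a form that keeps the posterior exactly Gaussian.

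Section~\ref{sec:method} describes the estimators. Section~\ref{sec:theory} states the results for one and two rounds, Section~\ref{sec:short} treats short messages, and Section~\ref{sec:concl} lists what remains open. The proofs are in the Appendix.

\subsection{Related works}

For pooled data, the rate $n^{-s/(2s+1)}$ and its optimality in fixed dimension are due to \citet{hor92,hor93}. Growing dimensions are treated by \citet{feng} and \citet{mukherjee}. Our pooled lower bound is a routine variant of theirs and of Horowitz's, and is included for completeness. More recently, \citet{cgw} obtained the same fixed-dimensional rate with a ReLU criterion, and \citet{liu} obtained the root-$n$ rate under additional restrictions on the distribution. Averaging of cube-root estimators is studied by \citet{shi} and \citet{banerjee}.

Our upper bounds borrow several ideas. Distributed one-step estimators appear in \citet{huang}, and \citet{pan} start such a step from a pooled pilot sample in quantile regression. \citet{saleh} found the one-shot rate for smooth convex losses in fixed dimension, using gradients on a grid around a local estimate. Their assumptions exclude the maximum score criterion, but one of our one-round protocols adapts their grid. Our debiasing combines Taylor expansion on independent subsamples \citep[see][]{koltchinskii} with the telescoping of multilevel and multi-index Monte Carlo \citep{giles,haji}. Products of independent Hessian estimates are used to invert a Hessian by \citet{agarwal}.

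For lower bounds we follow the Fisher information approach of \citet{barnes}. Hiding the informative part of the data from the machines is a theme of \citet{shamir}. \citet{arjevani} and \citet{dagan} proved that interaction is necessary in other learning problems. The passage from Fisher information to mutual information through the logarithmic Sobolev inequality appears in \citet{aras}.

\subsection{Notation}

The norm $\|\cdot\|$ is Euclidean for vectors. For matrices and vector-valued multilinear forms it is the supremum over unit arguments. We assume $n\ge2$ and $1\le p\le n$. The integer $s\ge2$ and a constant $\kappa$, large enough in terms of $s$, define the model class. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(s,\kappa)$.

Put $\lambda=\lceil C_0\log n\rceil$, where $C_0=C_0(s,\kappa)$ is large and is chosen after all other constants. We write $a\lessapprox b$ if $a\le\lambda^Cb$, and $a\approx b$ if also $b\lessapprox a$. A quantity is \emph{negligible} if it is at most $(n\lambda)^Ce^{-c\lambda}$. By the choice of $C_0$, it is then smaller than any prescribed power of $1/(n\lambda)$. The pooled and local bandwidths and rates are
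\[
h_*=(p/n)^{\frac1{2s+1}},\qquad r_*=h_*^s,\qquad h_0=\min\{1,p/m\}^{\frac1{2s+1}},\qquad \delta=h_0^s .
\]

\section{Methodology}\label{sec:method}

\subsection{Preliminaries}

In each of the $T$ rounds of a \emph{protocol}, every machine sends $B$ bits to a center that holds no data. A message may depend on the sender's data, on shared randomness, and on all messages of earlier rounds. In our algorithms the center needs to broadcast only one vector between rounds. We describe messages as lists of real numbers; Appendix~\ref{app:up} shows that $\lambda$ bits per number are enough. Every final estimate is projected on $\Theta=\{\beta:\|\beta\|\le\kappa\}$.

Fix a $C^\infty$ kernel $K$ supported on $[-1,1]$ with $\int K=1$ and $\int t^kK(t)\,dt=0$ for $1\le k<s$. For a batch of $N$ observations, a bandwidth $w\le1$ and $0\le k<s$, define the $\R^p$-valued $k$-linear form
\[
\hG_{k,w}(\beta)[v_1,\dots,v_k]=\frac1{k!\,Nw^{k+1}}\sum_{i}y_iK^{(k)}\Big(\frac{x_i+z_i^\top\beta}{w}\Big)z_i\prod_{j=1}^kz_i^\top v_j .
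\]
Thus $\hG_{0,w}$ and $\hG_{1,w}$ are the gradient and the Hessian of the smoothed score. Take $w=(p/N)^{1/(2s+1)}$, clip the eigenvalues of $-\hG_{1,w}(\beta)$ to $[1/\kappa,\kappa]$, and let $\Omega(\beta)$ be the inverse of the resulting matrix. The \emph{Newton step} is
\begin{equation}\label{eq:newton}
\beta^+=\mathrm{proj}_\Theta\big(\beta+\Omega(\beta)\hG_{0,w}(\beta)\big).
\end{equation}

The \emph{pilot} $(\tb,\tO)$ based on $N\ge3p$ observations uses three batches of size $N'=\lfloor N/3\rfloor$. Let $a=\sqrt{p/N'}$ and $H(t)=\min\{1,\max\{0,t\}\}$. On the first batch, maximize
\begin{equation}\label{eq:ramp}
\widehat{\mathcal Q}(\beta)=\frac1{N'}\sum_iy_iH\big((x_i+z_i^\top\beta)/a\big)
\end{equation}
over $\Theta$ to within $a$. A Newton step on the second batch gives $\tb$, and the third batch gives $\tO=\Omega(\tb)$. For $N<3p$ the pilot is $(0,I)$.

\subsection{Two-round SMSE}

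A Newton step squares the error. A pilot based on about $\sqrt{np}$ observations is therefore accurate enough for a single step on the full sample. One round can deliver a pilot based on the data of one machine, or on $p$ observations from every machine. Since $\max\{m,Lp\}\ge\sqrt{np}$, one of these always works.

\begin{algorithm}[ht]
\caption{Two-round smoothed maximum score estimator}\label{alg:two}
\begin{algorithmic}[1]
\State If $m\le2p$, all data are sent, and the center outputs the pilot based on them. Otherwise each machine reserves its first $\lfloor m/2\rfloor$ observations for round 1.
\State \textbf{Round 1.} If $\lfloor m/2\rfloor\ge Lp$, machine 1 sends the pilot $\tb$ based on its reserved observations. Otherwise every machine sends $p$ reserved observations, and the center computes $\tb$ from these.
\State \textbf{Round 2.} The center broadcasts $\tb$. Every machine sends its contribution to $\hG_{0,w}(\tb)$ and $\hG_{1,w}(\tb)$ for the batch of all unreserved observations.
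\State The center outputs the Newton step \eqref{eq:newton} from $\tb$.
\end{algorithmic}
\end{algorithm}

\subsection{Debiased divide-and-conquer SMSE}\label{sec:deb}

Averaging needs local estimators with small bias, hence a small bandwidth. The local Hessian at such a bandwidth may be too noisy to invert. We expand the solution of the estimating equation in bandwidth increments, and we keep only the terms whose means matter.

Let $m\ge Cp$, and split the local data into a bounded number of batches of size $\asymp m$. One batch gives a pilot $(\tb,\tO)$. Put $w_j=2^{-j}h_0$, and let $J\ge0$ be the largest integer with $w_J\ge\max\{h_*,\delta\}$. From any other batch we can form, for $0\le k<s$ and $1\le j\le J$,
\[
A_{k,0}=\delta^{k-1}\tO\,\hG_{k,w_0}(\tb)+\I(k=1)I,\qquad
A_{k,j}=\delta^{k-1}\tO\big\{\hG_{k,w_j}(\tb)-\hG_{k,w_{j-1}}(\tb)\big\}.
\]
Define sequences of vectors $v^{(t)}=(v^{(t)}_0,\dots,v^{(t)}_J)$ by $v^{(0)}=0$ and
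\begin{equation}\label{eq:rec}
v^{(t+1)}_i=\sum_{k=0}^{s-1}\ \sum_{j+i_1+\dots+i_k=i}A_{k,j}\big[v^{(t,1)}_{i_1},\dots,v^{(t,k)}_{i_k}\big],\qquad 0\le i\le J .
\end{equation}
Here $v^{(t,1)},\dots,v^{(t,s-1)}$ are copies of $v^{(t)}$ computed from disjoint batches with the same pilot, and the $A_{k,j}$ come from one further batch. Thus $v^{(s)}$ needs at most $s^s$ batches. Machine $\ell$ sends
\begin{equation}\label{eq:deb}
\widehat\beta_\ell=\tb+\delta\sum_{i=0}^Jv^{(s)}_i,
\end{equation}
and the center averages these vectors. If $m<Cp$, the center outputs $0$.

\section{Theoretical results}\label{sec:theory}

Let $\zeta=X+Z^\top\beta^*$ have conditional density $\rho(t\mid z)$, and put $g(t,z)=\rho(t\mid z)\,\E(Y\mid\zeta=t,Z=z)$. The median condition implies $tg(t,z)\ge0$.

\begin{assumption}\label{A1}
$\rho\le\kappa$, $\|\beta^*\|\le\kappa$, and $\E\exp\{(v^\top Z)^2/\kappa\}\le2$ for every unit vector $v$.
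\end{assumption}
\begin{assumption}\label{A2}
There is $g_0(t,z)=\sum_{k=1}^{s-1}a_k(z)t^k$ with $|a_k|\le\kappa$ such that $|g(t,z)-g_0(t,z)|\le\kappa|t|^s$ for all $t$ and almost all $z$.
\end{assumption}
\begin{assumption}\label{A3}
The eigenvalues of $V=\E[a_1(Z)ZZ^\top]$ lie in $[1/\kappa,\kappa]$.
\end{assumption}

Let $\mathcal P$ be the class of models \eqref{eq:model} that satisfy Assumptions \ref{A1}--\ref{A3}. The minimax risk over protocols with $T$ rounds and $B$ bits per message is
\[
\Risk_T(B)=\inf_{\text{protocols}}\ \sup_{\mathcal P}\ \big(\E\|\widehat\beta-\beta^*\|^2\big)^{1/2}.
\]

Assumption~\ref{A2} requires smoothness only at $t=0$. CJLZ assume more. In their model $\epsilon$ and $X$ are independent given $Z$, the density $\rho(\cdot\mid z)$ is positive and bounded with $\alpha$ bounded derivatives, and the conditional distribution function $F(\cdot\mid z)$ of $\epsilon$ has $\alpha+1$ bounded derivatives. They also take $Z$ sub-Gaussian, and they bound the eigenvalues of $2\E[\rho(0\mid Z)F'(0\mid Z)ZZ^\top]$ and $\E[\rho(0\mid Z)ZZ^\top]$ above and below.

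\begin{prop}\label{prop:incl}
A model that satisfies these conditions of CJLZ and has bounded $\|\beta^*\|$ belongs to $\mathcal P$ with $s=\alpha+1$, for a $\kappa$ that depends only on $\alpha$ and the assumed bounds.
\end{prop}

All our lower bounds use only models that satisfy the conditions of CJLZ with $\alpha=s-1$ and have standard Gaussian covariates. The results below therefore also hold with their class in place of $\mathcal P$.

\subsection{Theoretical results for two rounds}

\begin{thm}\label{thm:two}
For all $m$, $L$ and $p\le n$, all $T\ge2$ and all $B\ge6p^2\lambda$,
\[
\Risk_T(B)\asymp(p/n)^{\frac s{2s+1}} .
\]
Algorithm~\ref{alg:two} attains the upper bound. The lower bound holds for every estimator based on the pooled data.
\end{thm}

Compared with Theorem 3.3 of CJLZ, the number of rounds falls from $O(\log\log n)$ to two, and this count includes the construction of the initial estimator. The condition $p=O(m^c)$ disappears. By Proposition~\ref{prop:incl}, the exponent rises from $\alpha/(2\alpha+1)$ to $(\alpha+1)/(2\alpha+3)$. This last gain is elementary: their conditions already support a kernel of one order higher than they use.

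\begin{remark}
The bound on $\|\beta^*\|$ serves only to keep the messages finite and the loss bounded. With real-valued messages, as in CJLZ, and $\Theta=\R^p$, the proof gives the same upper bound for the loss $\min\{1,\|\widehat\beta-\beta^*\|\}$. Note also that round 1 may transmit raw observations. This costs as many bits as one Hessian, up to a constant, but it offers no privacy.
\end{remark}

\subsection{Theoretical results for one round}

\begin{thm}\label{thm:avg}
The average of the vectors \eqref{eq:deb} has root mean squared error at most $C(r_*+\delta^s)$, uniformly over $\mathcal P$. In particular, $\Risk_1(p\lambda)\asymp r_*$ if $L\le(m/p)^{s-1}$.
\end{thm}

Under the conditions of CJLZ, averaging is thus rate optimal for $L\le(m/p)^\alpha$. For fixed $p$, their range was $L\ll m^{2(\alpha-1)/3}$. To describe all values of $L$, define
\[
\hs=\Big(\frac{p^2\delta}{LB}\Big)^{\frac1{2s+1}},\qquad \hg=\Big(\frac{p^2\delta^p}{nB}\Big)^{\frac1{2s+1+p}} .
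\]

\begin{thm}\label{thm:one}
For all $m$, $L$ and $p\le n$, and all $B\ge p\lambda^{s+2}$,
\[
\Risk_1(B)\approx\max\big\{h_*,\ \min(\hs,\hg)\big\}^s .
\]
The lower bound holds for every $B\ge p$. It remains true if $m$ further observations are shown to all machines and to the center before the round.
\end{thm}

The power of $\lambda$ hidden in this statement does not depend on $p$. The last sentence shows that a free pilot computed on one machine does not change the rate.

The bandwidth $\hs$ is reached by sending the observations that lie in a slab of width about $\delta$ around the locally estimated hyperplane. The bandwidth $\hg$ is reached by sending local statistics at the points of a grid around the local estimate, or by Theorem~\ref{thm:avg} when $p$ is large. All three regimes occur. For $p=1$, $s=2$ and $B=\lambda^4$,
\[
\Risk_1(B)\approx\begin{cases}(Lm)^{-2/5},&L\le m,\\ (Lm^{7/5})^{-1/3},&m\le L\le m^{23/5},\\ (Lm^{2/5})^{-2/5},&L\ge m^{23/5}.\end{cases}
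\]

\begin{cor}\label{cor:one}
Let $p\le B\le6p^2\lambda$, $m\ge p$ and $L\ge(m/p)^{s-1}$. Then
\[
\Risk_1(B)\gtrapprox r_*\min\big\{m/p,\ L/(m/p)^{s-1}\big\}^{c}.
\]
\end{cor}

Hence the threshold of Theorem~\ref{thm:avg} is sharp up to logarithmic factors whenever $m/p$ exceeds every power of $\log n$, and the second round of Theorem~\ref{thm:two} cannot be removed.

\section{Short messages}\label{sec:short}

Algorithm~\ref{alg:two} sends matrices. We now ask what can be done with fewer than $p^2$ bits.

\begin{thm}\label{thm:short-low}
If $T,B\ge1$ and $TL^{T+1}B\le p^2$, then
\[
\Risk_T(B)\ge\frac c\lambda\Big(\frac{\min\{1,p/m\}}{\lambda^2}\Big)^{(2s+2)^T}.
\]
\end{thm}

\begin{thm}\label{thm:short-up}
Let $B\ge3p\lambda$.
\begin{itemize}
\item[(a)] If $m\ge p\lambda^3$, then $\Risk_T(B)\asymp r_*$ for $T\ge C\log\lambda$.
\item[(b)] If $p\le m^{a}$ for a fixed $a\in(0,1)$, then error $O_\Prob(r_*)$ is attainable in $C/(1-a)$ rounds, for every $L$.
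\end{itemize}
\end{thm}

Part (b) says that, under the dimension restriction of CJLZ, vector messages and a bounded number of rounds suffice together. Without that restriction they do not.

\begin{cor}\label{cor:short}
Fix $\varepsilon\in(0,1)$. Let $p\to\infty$ with $m=\lceil p\log^4p\rceil$, $L=\lfloor e^{\sqrt{\log p}}\rfloor$ and $3p\lambda\le B\le p^{2-\varepsilon}$. The least number of rounds that attains the rate $r_*$ is of exact order $\log\log n$. This remains true if a loss of logarithmic factors is tolerated.
\end{cor}

\section{Conclusion and future works}\label{sec:concl}

Two rounds with messages of $O(p^2\log n)$ bits attain the pooled minimax rate for every configuration $(m,L,p)$. As a statement about all configurations, this is optimal in the rate, in the number of rounds and in the exponent of $p$.

Some questions remain. We have not identified the logarithmic factors in Theorem~\ref{thm:one}, nor the exact order of $\Risk_T(B)$ for $T\ge2$ and $B\ll p^2$. The smoothness $s$ is taken as known. Like the initial estimator of CJLZ, the pilot solves a nonconvex problem, so our results concern communication and not running time. We have not treated confidence intervals, heterogeneous machines or sparse coefficients.

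\appendix

\section{Technical Proof of the Upper Bounds}\label{app:up}

\paragraph{Finite precision.} All bandwidths below are at least $1/n$. Every transmitted number other than an $x_i$ has second moment at most $(n\lambda)^C$. Truncation at a larger power of $n\lambda$ therefore changes none of these numbers, except with probability $n^{-3}$. We truncate the $x_i$ at a still larger power. This leaves the kernel and ramp values at bounded $\beta$ unchanged. After truncation, the statistics formed at the center are Lipschitz in the transmitted numbers with constant $(n\lambda)^C$, uniformly over bounded $\beta$. Rounding to $\lambda$ bits then changes each statistic by at most $n^{-3}$. The proofs use only error bounds for these statistics, and the bounds absorb this change. We ignore rounding from now on.

\subsection{Preliminary results}

\begin{proof}[Proof of Proposition~\ref{prop:incl}]
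Here $g(t,z)=\{1-2F(-t\mid z)\}\rho(t\mid z)$. For $|t|\le1$, the first factor is a polynomial without constant term plus $O(|t|^{\alpha+1})$. The second is a polynomial plus $O(|t|^\alpha)$. The product is therefore a polynomial of degree $\alpha$ without constant term plus $O(|t|^{\alpha+1})$. For $|t|>1$ the same remainder bound holds because $g$ is bounded. Finally $a_1(z)=2F'(0\mid z)\rho(0\mid z)$, which gives Assumption~\ref{A3}.
\end{proof}

Write $\Delta=\beta-\beta^*$ and $r=\|\Delta\|$. The map $G(\beta)=\E[Zg_0(-Z^\top\Delta,Z)]$ is a polynomial of degree less than $s$. Put $G_k=D^kG/k!$. By Assumptions \ref{A1} and \ref{A2},
\begin{equation}\label{eq:G}
\|G(\beta)+V\Delta\|\lesssim r^2(1+r)^s,\qquad \|G_1(\beta)+V\|\lesssim r(1+r)^s,\qquad \|G_k(\beta)\|\lesssim(1+r)^s .
\end{equation}

\begin{lemma}\label{lem:stat}
For fixed $\beta$, $w\le1$, $0\le k<s$ and unit vectors $v_j$:
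\begin{itemize}
\item[(a)] $\|\E\hG_{k,w}(\beta)-G_k(\beta)\|\lesssim w^{-k}(w^s+r^s)$;
\item[(b)] $\E\|(\hG_{k,w}-\E\hG_{k,w})(\beta)[v_1,\dots,v_k]\|^2\lesssim p/(Nw^{2k+1})$;
\item[(c)] if $k\le1$ and $Nw\ge p$, then $\|(\hG_{k,w}-\E\hG_{k,w})(\beta)\|$ has $L^q$ norm at most $C_q\{p/(Nw^{2k+1})\}^{1/2}$ for every $q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
A change of variable gives
\[
\E\hG_{k,w}(\beta)[v_1,\dots,v_k]=\frac1{k!\,w^k}\E\Big[Z\prod_jZ^\top v_j\int K^{(k)}(t)\,g(wt-Z^\top\Delta,Z)\,dt\Big].
\]
With $g_0$ in place of $g$, integration by parts and the moment conditions on $K$ turn the integral into $(-w)^k\partial_t^kg_0(-Z^\top\Delta,Z)$. This yields $G_k(\beta)$. Assumption~\ref{A2} and H\"older's inequality bound the remainder, which proves (a).

Given $z_i$, the $i$th summand is nonzero with probability at most $2\kappa w$. Since $\E\|Z\|^4\lesssim p^2$, (b) follows. For the same reason, when $k\le1$ the variable $y_iK^{(k)}(\cdot)\prod_{j=0}^kz_i^\top v_j$ has $l$th absolute moment at most $C^ll!\,w$. Apply Bernstein's inequality and a union bound over $1/4$-nets of the unit sphere. The norm in (c) is then at most $Cw^{-k}\{\sqrt{(p+x)/(Nw)}+(p+x)/(Nw)\}$ with probability $1-2e^{-x}$. Integration over $x$ gives (c).
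\end{proof}

Let $e(\beta)=\min\{1,\|\beta-\beta^*\|\}$. On $\Theta$ we have $\|\beta-\beta^*\|\le2\kappa e(\beta)$. We say that a random variable has \emph{bounded moments} if its $L^q$ norm is at most $C_q$ for every $q<\infty$.

\begin{lemma}\label{lem:pilot}
Let $N\ge p$ and $w=(p/N)^{1/(2s+1)}$.
\begin{itemize}
\item[(a)] Let $\beta$ be independent of a batch of size $N$. If $e(\beta)/w^{s/2}$ has bounded moments, then so does $e(\beta^+)/w^s$.
\item[(b)] For the pilot based on $N$ observations, $e(\tb)/w^s$ and $\|I-\tO V\|/w^{s-1}$ have bounded moments.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $\beta$ and suppose that $r\le1$. By Weyl's inequality, clipping at most doubles the distance of $-\hG_{1,w}(\beta)$ from $V$. Since $\sqrt{p/(Nw)}=w^s$, Lemma~\ref{lem:stat} and \eqref{eq:G} give, in every $L^q$,
\begin{equation}\label{eq:Om}
\|I-\Omega(\beta)V\|\le C_q(r+w^{s-1}+r^s/w),\qquad \|\hG_{0,w}(\beta)+V\Delta\|\le C_q(r^2+w^s).
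\end{equation}
Before projection, the error of $\beta^+$ is $(I-\Omega V)\Delta+\Omega(\hG_{0,w}+V\Delta)$. With $R=e(\beta)/w^{s/2}$ and $s\ge2$, its $L^q$ norm is at most
\[
C_q(r^2+rw^{s-1}+r^{s+1}/w+w^s)\le C_q'(1+R)^{s+1}w^s .
\]
If $r>1$, then $e(\beta^+)\le1=R^2w^s$. This proves (a).

For (b), let $\mathcal Q(\beta)=\E[Y\I(X+Z^\top\beta\ge0)]$. Then $\mathcal Q(\beta^*)-\mathcal Q(\beta)=\E\int_0^{-Z^\top\Delta}g(t,Z)\,dt$. This equals $\frac12\Delta^\top V\Delta+O(r^3)$ for $r\le1$. It is nondecreasing along rays from $\beta^*$, because $tg\ge0$. Hence it is at least $ce(\beta)^2$ on $\R^p$.

Next, $H(t/a)=\int_0^1\I(t\ge au)\,du$, and halfspaces in $\R^{p+1}$ have VC dimension $p+2$. The standard VC bound and the bounded differences inequality show that $\sup_\beta|\widehat{\mathcal Q}-\E\widehat{\mathcal Q}|/a$ has bounded moments. Also $|\E\widehat{\mathcal Q}-\mathcal Q|\le\kappa a$. For the approximate maximizer $\beta$ of \eqref{eq:ramp}, the ratio $e(\beta)/\sqrt a$ therefore has bounded moments. As $\sqrt a\lesssim w^{s/2}$, part (a) gives the claim for $\tb$. The claim for $\tO$ follows from \eqref{eq:Om} and $\|I-\tO V\|\le1+\kappa^2$.
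\end{proof}

We also use the familiar \emph{median selection}. Suppose that $\lambda$ independent estimates are each within $r$ of $\beta^*$ with probability at least $3/4$. Select the one that is the center of the smallest ball containing more than half of them. By Hoeffding's inequality it is within $3r$ of $\beta^*$, except with probability $e^{-\lambda/8}$. A machine with $m\ge p\lambda^3$ can thus compute from the first third of its data a \emph{robust pilot} $\tb_\ell$ whose error, except with negligible probability, is at most
\begin{equation}\label{eq:robust}
r_0=C(p\lambda/m)^{s/(2s+1)}\le C\sqrt\lambda\,\delta .
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:two}}

Each message contains at most $2p(p+2)\le6p^2$ numbers. If $m\le2p$, apply Lemma~\ref{lem:pilot}(b) with $N=n$. Otherwise the pilot uses $N=\max\{\lfloor m/2\rfloor,Lp\}\ge\sqrt{np/3}$ observations, so $(p/N)^{s/(2s+1)}\lesssim h_*^{s/2}$. By Lemma~\ref{lem:pilot}(b), $e(\tb)/h_*^{s/2}$ has bounded moments. The batch of round 2 is independent of $\tb$ and has size between $n/2$ and $n$. Lemma~\ref{lem:pilot}(a) completes the proof.\qed

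\subsection{Proof of Theorem~\ref{thm:avg}}

The claim is trivial if $m<Cp$. Otherwise put $h=w_J$, so that $h\asymp\max\{h_*,\delta\}$ and $\delta/w_j\le2^{j-J}$. Condition on the pilot, and let
\[
R=1+\|\tb-\beta^*\|/\delta+\|I-\tO V\|/h_0^{s-1}.
\]
This variable has bounded moments. We write $\lesssim_R$ and $O_R$ for bounds that hold up to a factor $CR^C$.

\medskip\noindent\textbf{Step 1: the increments.} Put $b_{0,j}=1$, and $b_{k,j}=2^{j-J}$ for $k\ge1$. We claim that, for unit vectors $v_1,\dots,v_k$,
\begin{equation}\label{eq:atoms}
\|\E A_{k,j}\|\lesssim_R2^{-sj}b_{k,j},\qquad \big(\E\|A_{k,j}[v_1,\dots,v_k]\|^2\big)^{1/2}\lesssim_R2^{j/2}b_{k,j}.
\end{equation}
By Lemma~\ref{lem:stat}, the bias and the standard deviation of $\delta^{k-1}\hG_{k,w_j}(\tb)$ are bounded, up to such factors, by
\[
\delta^{k-1}w_j^{s-k}=2^{-sj}(\delta/w_j)^k\qquad\text{and}\qquad \delta^{k-1}w_j^{-k}\sqrt{p/(mw_j)}=2^{j/2}(\delta/w_j)^k .
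\]
For $j\ge1$ the terms $G_k(\tb)$ cancel, and \eqref{eq:atoms} follows. For $j=0$ we also use \eqref{eq:G}. It gives $\delta^{-1}\|G(\tb)\|\lesssim_R1$, then $\|I+\tO G_1(\tb)\|\lesssim_Rh_0^{s-1}\le2^{-J}$, and $\delta^{k-1}\|G_k(\tb)\|\lesssim\delta\le2^{-J}$ for $k\ge2$.

\medskip\noindent\textbf{Step 2: the recursion.} For $k\ge1$ and $i\ge0$, there are at most $(i-j+1)^{k-1}$ tuples with $i_1+\dots+i_k=i-j$, and
\begin{equation}\label{eq:conv}
\sum_{j\le\min(i,J)}2^{j-J}(i-j+1)^{k-1}\lesssim\{1+(i-J)_+\}^{s}.
\end{equation}
In each term of \eqref{eq:rec}, the form and its arguments are independent. Induction with \eqref{eq:atoms} and \eqref{eq:conv} therefore gives, for $t\le s$,
\begin{equation}\label{eq:v}
\|\E v_i^{(t)}\|\lesssim_R2^{-si},\qquad (\E\|v_i^{(t)}\|^2)^{1/2}\lesssim_R2^{i/2}.
\end{equation}
In particular, $\E\|\widehat\beta_\ell-\beta^*\|^2\lesssim_R\delta^22^J=p/(mh)$.

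\medskip\noindent\textbf{Step 3: the bias.} Let $u_t=\sum_i\E v_i^{(t)}$. Then $u_{t+1}$ is obtained from $\sum_k(\sum_j\E A_{k,j})[u_t,\dots,u_t]$ by dropping the terms of total index $i>J$. By \eqref{eq:atoms}--\eqref{eq:v}, the dropped terms sum to $O_R(2^{-sJ})$. The sum over $j$ telescopes:
\[
\sum_{j=0}^J\E A_{k,j}=\delta^{k-1}\tO G_k(\tb)+\I(k=1)I+O_R(2^{-sJ}).
\]
Taylor's formula is exact for $G$, so $u_{t+1}=u_t+\delta^{-1}\tO G(\tb+\delta u_t)+O_R(2^{-sJ})$. Put $d_t=\tb+\delta u_t-\beta^*$, and note that $\|d_t\|\lesssim_R\delta$ and $\delta2^{-sJ}=h^s$. Then
\[
d_{t+1}=(I-\tO V)d_t+\tO\{G(\beta^*+d_t)+Vd_t\}+O_R(h^s).
\]
By \eqref{eq:G}, $\|d_{t+1}\|\lesssim_R2^{-J}\|d_t\|+h^s$. Hence the conditional bias $d_s$ is $O_R(h^s)$.

Now integrate over the pilot. The $\widehat\beta_\ell$ are independent, with bias $O(h^s)$ and variance $O(p/(mh))$. The mean squared error of their average is $O(h^{2s}+p/(nh))=O(h^{2s})$, since $h\ge h_*$. Finally, $\delta\le h_*$ when $L\le(m/p)^{s-1}$.\qed

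\subsection{Proof of the upper bound in Theorem~\ref{thm:one}}

Put $b=B/p\ge\lambda^{s+2}$. We must prove
\[
\text{(I)}\quad\Risk_1(B)\lessapprox\max(h_*,\hs)^s,\qquad\qquad\text{(II)}\quad\Risk_1(B)\lessapprox\max(h_*,\hg)^s .
\]

\noindent\textbf{Step 1: reductions.} Each machine can send $\min\{m,\lfloor b/(3\lambda)\rfloor\}$ observations. By Lemma~\ref{lem:pilot}(b),
\[
\Risk_1(B)\lessapprox\max\big\{h_*,(p/(Lb))^{1/(2s+1)}\big\}^s .
\]
This settles both claims if $b\ge m$, so let $b<m$. If $\delta\ge\lambda^{-3}$, it settles (I). It then also settles (II) for $p\le\lambda$, because $m\le\lambda^C$ in that case. If $p>\lambda$, then $\hg^{2s+1+p}\ge\delta^{2s+1+p}/n^2$. Thus $\hg\gtrsim\delta$, and Theorem~\ref{thm:avg} gives (II).

So let $\delta<\lambda^{-3}$, and in case (II) let $p\le\lambda$. Put $h=\lambda^{C_1}\max(h_*,\hs)$ in case (I) and $h=\lambda^{C_1}\max(h_*,\hg)$ in case (II), where $C_1$ is large. If $h\ge\delta$, Theorem~\ref{thm:avg} applies again. We may thus assume $h<\delta$, which implies $L\ge\lambda^{C_1}$.

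\medskip\noindent\textbf{Step 2: an iteration at the center.} Form $\lambda^3$ groups of $L'=\lfloor L/\lambda^3\rfloor$ machines. They serve $\lambda$ independent runs of $\lambda^2$ steps, one group per step. Every machine sends its robust pilot, and a run starts at the pilot $\beta_0$ of one of its own machines. With $\gamma=1-1/(2\kappa^2)$ and $C_2$ large, put
\[
\bar r_t=\max\{\gamma^t\lambda\delta,\ C_2h^s\},\qquad w_t=\max\{\bar r_t,h\}\le\lambda\delta .
\]
Let $\xi_t$ be a point of the lattice $(h/\sqrt p)\mathbb Z^p$ nearest to $\beta_t$, so that $\|\xi_t-\beta_t\|\le h$. Set
\begin{equation}\label{eq:zoom}
\beta_{t+1}=\beta_t+\kappa^{-1}\sum_{k=0}^{s-1}\hG_{k,w_t}(\xi_t)[\beta_t-\xi_t,\dots,\beta_t-\xi_t].
\end{equation}
The batch is taken from the second halves of the data in the current group. We shall arrange that its size is $N\ge\lambda^3p/h^{2s+1}$.

Suppose that $\|\beta_t-\beta^*\|\le\bar r_t$. By Lemma~\ref{lem:stat}, the sum in \eqref{eq:zoom} has conditional mean $G(\beta_t)+O(w_t^s)$ and variance $O(p/(Nh))=O(h^{2s}/\lambda^3)$. By Chebyshev's inequality and \eqref{eq:G}, with probability $1-C\lambda^{-3}$,
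\[
\|\beta_{t+1}-\beta^*\|\le(1-\kappa^{-2})\bar r_t+C(\bar r_t^2+h^s)\le\gamma\bar r_t\le\bar r_{t+1}.
\]
A run therefore ends within $C_2h^s$ of $\beta^*$ with probability at least $0.9$, and median selection among the runs gives the claim. It remains to make \eqref{eq:zoom} computable from one round of messages. While a run is successful, $\|\xi_t-\tb_\ell\|\le3\lambda\delta$ for all $\ell$, except with negligible probability.

\medskip\noindent\textbf{Step 3: messages for (I).} The batch consists of $m'=\min\{\lfloor m/2\rfloor,\lfloor b/(\lambda^4\delta)\rfloor\}$ observations from each machine of the group. Its size satisfies $L'm'\gtrapprox\min\{n,Lb/\delta\}=p/\max(h_*,\hs)^{2s+1}$, which suffices for large $C_1$.

Machine $\ell$ sends those of its $m'$ observations that satisfy $|x_i+z_i^\top\tb_\ell|\le\lambda^2\delta$. Their expected number is at most $2\kappa b/\lambda^2$. By Chernoff's inequality there are at most $b/(4\lambda)$ of them, except with negligible probability, so they fit in the message. An observation contributes to \eqref{eq:zoom} only if $|x_i+z_i^\top\xi_t|\le\lambda\delta$. The vector $z_i$ is sub-Gaussian and independent of $(\xi_t,\tb_\ell)$. Hence every contributing observation has been sent, except with negligible probability.

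\medskip\noindent\textbf{Step 4: messages for (II).} Let $Q=\lceil7\lambda\delta\sqrt p/h\rceil\le\lambda^2\delta/h$, and divide the lattice into its $Q^p$ residue classes modulo $Q$. A machine \emph{serves} a class by sending $\hG_{k,w_t}(\xi)$ for all $k<s$, where $\xi$ is the member of the class nearest to $\tb_\ell$. For the class of $\xi_t$ this member is $\xi_t$, because distinct members are at least $7\lambda\delta$ apart.

Serving a class costs at most $sp^s\lambda\le p\lambda^{s+1}$ bits, so a machine can serve $b'\gtrapprox b$ classes. Assign the classes to the machines cyclically. Each class is then served by at least $\lfloor L'\min\{1,b'/Q^p\}\rfloor$ machines of the group, and these supply the batch. Since $nb/\delta^p=p/\hg^{2s+1+p}$, we have for large $C_1$
\[
mL'\min\{1,b'/Q^p\}\ge\lambda^{-C}\min\big\{n,\ nb\,(h/(\lambda^2\delta))^p\big\}\ge\lambda^4p/h^{2s+1}.
\]
The right side exceeds $m$, so the integer part costs at most a factor of two. The batch is therefore large enough.\qed

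\subsection{Proof of Theorem~\ref{thm:short-up}}

\textbf{Part (a).} Machine 1 first sends its robust pilot, whose error bound \eqref{eq:robust} satisfies $r_0\lesssim\min\{\lambda^{-4/5},\sqrt{\lambda L}\,r_*\}$. Each machine splits the second third of its data into $\lambda^2$ batches of size $N\asymp m/\lambda^2\ge p\lambda$. Put $\bar r=\lambda^2r_*$ and $\gamma=1-1/(2\kappa^2)$.

Suppose that the current estimate $\beta$ has error at most $r$, where $\lambda\bar r<r\le r_0$. This forces $L\ge\lambda$. Let $w_j=2^{-j}w_0$, where $w_0$ is now a small constant, and let $J\ge0$ be the largest integer with $2^J\le\min\{w_0/r,(r/\bar r)^{2/5}\}$. For $\omega\in\mathbb C$, one batch defines
\[
A(\omega)=I+\kappa^{-1}\Big\{\hG_{1,w_0}(\beta)+\sum_{j=1}^J\omega^j\big(\hG_{1,w_j}(\beta)-\hG_{1,w_{j-1}}(\beta)\big)\Big\}.
\]
Since $r\le w_j$, we have $\|\E\hG_{1,w_j}(\beta)+V\|\lesssim w_j$. Therefore $\|\E A(\omega)\|\le1-\kappa^{-2}+Cw_0\le\gamma$ for $|\omega|\le\sqrt2$. For $|\omega|\le1/4$, Lemma~\ref{lem:stat}(b) bounds the standard deviation of $A(\omega)v$ by $C\sum_j4^{-j}\{p/(Nw_j^3)\}^{1/2}\|v\|\lesssim\lambda^{-1/2}\|v\|$. Hence $\E\|A(\omega)v\|^2\le\gamma^2\|v\|^2$ for such $\omega$ and all $v\in\mathbb C^p$.

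From $\lambda$ fresh batches, each machine forms independent copies $A_1,\dots,A_{\lambda-1}$ and the polynomial
\[
U(\omega)=\kappa^{-1}\sum_{k=0}^{\lambda-1}A_k(\omega)\cdots A_1(\omega)\,\hG_{0,h_*}(\beta)=\sum_jU_j\omega^j .
\]
It sends $\beta+\sum_{j\le J}U_j$. The vector $\hG_{0,h_*}(\beta)$ has mean $-V\Delta+O(r^2+r_*)$ and $L^2$ norm $O(\lambda\sqrt Lr_*)$. Cauchy's formula on the circles of radii $\sqrt2$ and $1/4$ gives
\[
\|\E U_j\|\lesssim2^{-j/2}r,\qquad(\E\|U_j\|^2)^{1/2}\lesssim4^j\lambda\sqrt L\,r_* .
\]
Moreover $\E A(1)=I-V/\kappa+O(w_J)$, so $\E U(1)=-\Delta+O(rw_J+r_*)$. The message thus has bias $O(2^{-J/2}r+r_*)$.

The center averages within $\lambda$ groups of machines and applies median selection. Except with negligible probability, the new error is at most
\[
C(2^{-J/2}r+4^J\bar r)\le C'(r^{3/2}+r^{4/5}\bar r^{1/5})\le r\max\{r,\bar r/r\}^{1/6}.
\]
Take the right side as the next value of $r$. While $r^2\ge\bar r$, each round multiplies $\log(1/r)$ by $7/6$. Afterwards each round multiplies $\log(r/\bar r)$ by $5/6$. So $r\le\lambda^3r_*$ after $O(\log\lambda)$ rounds.

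Finish with $k_0=\lceil C\log\lambda\rceil$ steps $\beta\leftarrow\beta+\kappa^{-1}\hG_{0,h_*}(\beta)$, each followed by projection on the ball of radius $r_0$ around the robust pilot. The $k$th step from the end uses $\lfloor m/(6k^2)\rfloor$ fresh observations from the last third of every machine. By Lemma~\ref{lem:stat} and \eqref{eq:G}, this step multiplies the $L^2$ error by at most $\gamma$ and adds $O(kr_*)$. The final error is at most $\gamma^{k_0}\lambda^3r_*+Cr_*\sum_kk\gamma^{k-1}\lesssim r_*$.

\medskip\noindent\textbf{Part (b).} If $m\le C/(1-a)$, send all the data, one observation per round. Otherwise let $N=\max\{L,\lfloor m/2\rfloor\}\ge\sqrt{n/3}$. If $N=L$, every machine sends one observation, the center computes the pilot, and we set $\Omega_\ell=\tO$ for all $\ell$. If not, every machine computes a pilot from half of its data and keeps the matrix as $\Omega_\ell$, and machine 1 sends its $\tb$.

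Starting from $\tb$, iterate $\beta\leftarrow\beta+L^{-1}\sum_\ell\Omega_\ell\hG^{(\ell)}_{0,h_*}(\beta)$, where $\hG^{(\ell)}$ uses a fixed fraction of fresh data on machine $\ell$. Each step needs one vector per machine. By Lemmas \ref{lem:stat} and \ref{lem:pilot}, a step multiplies the error by $O_\Prob((p/N)^{(s-1)/(2s+1)})=O_\Prob(n^{-(1-a)/10})$ and adds $O_\Prob(r_*)$. Since $r_*\ge n^{-1/2}$, it suffices to take $\lceil5/(1-a)\rceil$ steps.\qed

\section{Technical Proof of the Lower Bounds}

Throughout, $(X,Z)\sim\mathcal N(0,I_{p+1})$, and a model is specified by $\eta(x,z)=\E(Y\mid X=x,Z=z)$. Call a function of $x$ \emph{admissible at} $x_0$ if it increases strictly from $-1$ to $1$, has $s$ derivatives bounded by $C$, and vanishes at $x_0$ with slope at least $c$. These two constants will depend only on $s$.

Suppose that $\|\beta\|\le1$ and that $\eta(\cdot,z)$ is admissible at $-z^\top\beta$ for every $z$. Draw $\epsilon$ independently of $X$ given $Z$, from $F(t\mid z)=\{1-\eta(-t-z^\top\beta,z)\}/2$. This gives model \eqref{eq:model} with $\beta^*=\beta$. The density $\rho(\cdot\mid z)$ is a shifted Gaussian and $F'(0\mid z)\asymp1$. The conditions of CJLZ thus hold with $\alpha=s-1$, and the model lies in $\mathcal P$.

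Let $\Lambda=2\Phi-1$, where $\Phi$ is the standard normal distribution function. Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[-1/2,1/2]$ and zero outside $[-1,1]$.

\subsection{Proof of the lower bound in Theorem~\ref{thm:two}}

For $\|u\|\le1$, put $a=z^\top u$, $w=C(|a|^{1/s}+|a|)$ and $\eta_u(x,z)=\Lambda(x+a\chi(x/w))$, with $\eta_u=\Lambda(x)$ if $a=0$. For large $C$, the inner function has slope in $[1/2,3/2]$, has $s$ bounded derivatives, and vanishes at $-a$. So $\eta_u$ defines a model with $\beta^*=u$.

By data processing from the latent probit response, the Kullback--Leibler divergence of one observation from the model with $u=0$ is at most $\frac12\E[a^2\chi(X/w)^2]\lesssim\|u\|^{2+1/s}$. The ball of radius $r$ contains an $r/4$-separated set of $4^p$ points. Fano's inequality with $nr^{2+1/s}=cp$ gives the bound $cr_*$.\qed

\subsection{Tools for communication lower bounds}

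We bound Bayes risks, so we may fix the shared randomness and take estimates in $\Theta$. Our families will be admissible only for \emph{good} values of $z$. Outside a set of parameters of negligible prior probability, we will have $\|\beta\|\le1$, and $Z$ will be good except with negligible probability. Replacing $\eta(\cdot,z)$ by $\Lambda(\cdot+z^\top\beta)$ at the other $z$ gives a model in $\mathcal P$. This changes the law of the whole sample negligibly in total variation. The Bayes mean squared error in our families therefore bounds $\Risk_T(B)^2$ from below, up to a negligible term.

\paragraph{An oscillating bump.} Fix a real Schwartz function $\psi$ that equals one near $0$ and whose Fourier transform $\widehat\psi$ vanishes on $(-1,1)$. To construct it, take a real Schwartz function $\psi_0$ with $\psi_0(0)>0$ and Fourier support in $[-1,1]$. Multiply it by a smooth $\pi$-periodic function of mean zero that equals $1/\psi_0$ near $0$.

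\paragraph{Blank observations.} Let an observation $o$ have density $q_\vartheta(o)$. Suppose that it carries a hidden mark, \emph{blank} or not, and that the sub-density $q_0\le q_\vartheta$ of blank observations is free of $\vartheta$ and positive wherever $\nabla q_\vartheta\ne0$. For any event $E$ determined by an independent sample, the product rule gives
\begin{equation}\label{eq:blank}
\nabla\Prob_\vartheta(E)=\E_\vartheta[\I_E\,S],\qquad S=\sum_{i\text{ blank}}\frac{\nabla q_\vartheta(o_i)}{q_0(o_i)} .
\end{equation}
In particular $\E_\vartheta S=0$, and the score of any message is a conditional expectation of $S$. The next lemma bounds such conditional expectations.

\begin{lemma}\label{lem:key}
Let $D=(x_i,z_i,y_i)_{i\le N}$, $N\le n$, be i.i.d.\ with $z_i\sim\mathcal N(0,I_p)$ and $y_i=\pm1$. Let $M$ be a random variable with at most $2^B$ values, $B\ge1$. Let $\theta$ be Gaussian and independent of $(D,M)$, with covariance at least $\tau^2\Pi/2$, where $\Pi$ is an orthogonal projection of rank $d$. For $\varphi\in\{\psi,\psi'\}$ and weights $\omega_i=\omega(x_i,z_i,y_i)$ bounded by $C$, put
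\[
S=\sum_iy_i\omega_i\,\varphi\Big(\frac{x_i+z_i^\top\theta}h\Big)z_i,\qquad \mathcal J=\E\|\E(S\mid M,\theta)\|^2 .
\]
\begin{itemize}
\item[(a)] Suppose that $p\le\lambda$, that $x_i,z_i,y_i$ are independent, that $x_i$ has density at most $C$, that $\E y_i=0$, and that $\omega$ does not depend on $y$. Then $\mathcal J\lesssim B\{Nh(2h/\tau)^d+\lambda^2h/\tau+\lambda^2\I(d<p)\}$.
\item[(b)] Suppose that $p\ge\lambda$, $d\ge p/2$ and $\tau^2p\ge\lambda h^2$. Then $\mathcal J\lesssim Bh/(\tau\sqrt p)$, up to a negligible term.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\theta$. Regard $\phi_i:\theta\mapsto\omega_i\varphi((x_i+z_i^\top\theta)/h)z_i$ as an element of $L^2(\mu;\R^p)$. Then $\mathcal J=\E\|\E(\sum_iy_i\phi_i\mid M)\|^2$. Since $z^\top\theta$ is Gaussian with variance at least $\tau^2\|\Pi z\|^2/2$,
\begin{equation}\label{eq:phi}
\|\phi_i\|^2\lesssim\|z_i\|^2\min\{1,\ h/(\tau\|\Pi z_i\|)\}.
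\end{equation}

(a) Let $\bar y_i$ be the conditional mean of $y_i$ given $M$ and all covariates. Given the covariates, the $y_i$ are independent fair signs. Pinsker's inequality and the chain rule then show that $\sum_i\bar y_i^2$ has conditional mean at most $2B$. By Jensen's inequality,
\[
\mathcal J\le\E\Big\|\sum_i\bar y_i\phi_i\Big\|^2\le2B\,\E\Big\|\sum_i\phi_i\otimes\phi_i\Big\|\lesssim B\Big\{N\|\E\,\phi_1\otimes\phi_1\|+\log(2N)\,\E\max_i\|\phi_i\|^2\Big\}.
\]
The last step is the inequality of \citet{rudelson}. It follows from symmetrization and the noncommutative Khintchine inequality on the span of the $\phi_i$, which has dimension at most $N$. By \eqref{eq:phi}, $\E\max_i\|\phi_i\|^2\lesssim\lambda\{h/\tau+\I(d<p)\}$.

For $f\in L^2(\mu;\R^p)$, bound the density of $x_1$ and the weight by constants, and apply Plancherel's theorem in $x$:
\[
\E\langle f,\phi_1\rangle^2\lesssim h\int|\widehat\varphi(t)|^2\iint f(\theta)^\top\E\big[ZZ^\top e^{\mathrm itZ^\top(\theta-\theta')/h}\big]f(\theta')\,\mu(d\theta)\mu(d\theta')\,dt .
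\]
The matrix $\E[ZZ^\top e^{\mathrm iZ^\top v}]=(I-vv^\top)e^{-\|v\|^2/2}$ has norm at most $4e^{-\|v\|^2/4}$, and only $|t|\ge1$ contributes. The density of $\Pi\theta'$ is at most $(\pi\tau^2)^{-d/2}$. Schur's test therefore gives
\[
\|\E\,\phi_1\otimes\phi_1\|\lesssim h\sup_\theta\int e^{-\|\theta-\theta'\|^2/(4h^2)}\mu(d\theta')\le h(2h/\tau)^d .
\]

(b) Let $D'$ be a conditionally independent copy of $D$ given $M$. Then $\mathcal J\le\E\sum_{i,j}|\langle\phi_i,\phi_j'\rangle|$. Let $l_i$ and $l'_j$ be the lines spanned by $\Pi z_i$ and $\Pi z'_j$. The line $l_i$ makes an angle at most $\pi/3$ with a given line with probability at most $2e^{-d/8}\le2e^{-p/16}$. Except with negligible probability, we thus have $\|z_i\|^2\le2p$ and $\|\Pi z_i\|^2\ge p/4$ for all $i$, the $l_i$ make pairwise angles above $\pi/3$, and the same holds for $D'$. By the Cauchy--Schwarz inequality we may restrict to this event.

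Call $(i,j)$ a \emph{match} if the angle between $l_i$ and $l'_j$ is at most $\pi/6$. If $(i,j)$ is not a match, then $\|\Pi(tz_i+t'z'_j)\|\ge\sqrt p/4$ for $|t|\ge1$ and all $t'$. Fourier inversion of both factors $\varphi$, together with the Gaussian characteristic function, gives $|\langle\phi_i,\phi_j'\rangle|\lesssim p\exp\{-\tau^2p/(64h^2)\}$. This is negligible.

Each $i$ has at most one match, and by \eqref{eq:phi} a match contributes $O(\sqrt p\,h/\tau)$. Let $U$ be the number of indices $i$ that have a match. If $D$ and $D'$ were independent, then $U$ given $D'$ would be binomial with success probability at most $2Ne^{-p/16}$. The Donsker--Varadhan inequality and the bound $I(D;D')\le B$ on the mutual information give
\[
\frac p{32}\,\E U\le I(D;D')+N\log(1+2Ne^{-p/32})\le B+1 .
\]
So the matches contribute $O(Bh/(\tau\sqrt p))$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:one}}

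If $\min(\hs,\hg)\le h_*$, the pooled bound for $n+m\le2n$ observations applies. Assume the contrary. The identity $\hg^{2s+1+p}=(p/B)h_*^{2s+1}\delta^p$ and $B\ge p$ then imply $\hg\le\delta$. Put
\[
h=\lambda^{-2}\min(\hs,\hg)\in[\lambda^{-2}h_*,\lambda^{-2}\delta],\qquad\tau=\frac{\delta}{\lambda\sqrt p},\qquad\sigma=\frac{h^s}{\lambda\sqrt p}.
\]

\noindent\textbf{Step 1: the family.} Let $\theta\sim\mathcal N(0,\tau^2I)$ and $u\sim\mathcal N(0,\sigma^2I)$ be independent, and let $\beta=\theta+u$. Fix a smooth nondecreasing $\Lambda_0$ with bounded derivatives that vanishes on $[-1,1]$ and tends to $\pm1$ at $\pm\infty$. For a small $c_0=c_0(s)$, put $f(a)=\Lambda(a)\chi(a/(c_0h^s))$ and
\begin{equation}\label{eq:fam1}
\eta(x,z)=\frac34\Lambda_0(x)+\frac14\Lambda\big(x+\chi(x/h_0)z^\top\theta\big)+\frac14\chi(x/\delta)f(z^\top u)\,\psi\Big(\frac{x+z^\top\theta}h\Big).
\end{equation}
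Call $z$ good if $|z^\top\theta|\le c_0\delta$ and $|z^\top u|\le c_0h^s/2$. Except with negligible probability, $\|\theta\|\le\delta/\sqrt\lambda$, $\|u\|\le h^s/\sqrt\lambda$, and $Z$ is good.

Let $z$ be good. Since $\delta=h_0^s$, the second term of \eqref{eq:fam1} is increasing and has $s$ bounded derivatives, and its slope on $[-1,1]$ is at least $c$. The third term is supported in $[-1,1]$, and its $k$th derivative is $O(c_0h^{s-k})$. At $x=-z^\top\beta$ all factors $\chi$ and $\psi$ equal one, so $\eta=\{\Lambda(-z^\top u)+\Lambda(z^\top u)\}/4=0$. Thus $\eta(\cdot,z)$ is admissible at $-z^\top\beta$.

\medskip\noindent\textbf{Step 2: marking the observations.} For $|x|>1$ the label does not depend on $(\theta,u)$. For $|x|\le1$ we generate it in one of three ways.
\begin{itemize}
\item With probability $1/4$ the observation is \emph{coarse}. Its label is the sign of a latent response drawn from $\mathcal N(x+\chi(x/h_0)z^\top\theta,1)$.
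\item With probability $c_0h^s\|\psi\|_\infty\I(|x|\le\delta)\le1/4$ it is \emph{fine}. The mean of its label is the third term of \eqref{eq:fam1} divided by this probability. This is possible because $|f|\le c_0h^s$.
\item Otherwise, which has probability at least $1/2$, it is \emph{blank}, and its label is a fair sign.
\end{itemize}

Let $\mathcal D_0$ be the additional public sample. Fix a machine $\ell$ with message $M_\ell$. Let $W$ record the following for $\mathcal D_0$ and for this machine: all marks, all observations except the blank ones of machine $\ell$, the latent responses of the coarse observations, and the values $z_i^\top\theta$ of the fine ones. Given $(W,u)$, the blank observations $D$ of machine $\ell$ are i.i.d.\ and independent of $\theta$, and they determine $M_\ell$.

Given $(W,u)$, the vector $\theta$ is Gaussian. Indeed, it has been observed only through linear functionals, exactly or with Gaussian noise. Let $k$ be the number of fine observations, and let $\Pi$ project on the orthogonal complement of their $z_i$. Its rank is $d\ge p-k$. On the range of $\Pi$, the conditional precision is the compression of $\tau^{-2}I+\Sigma$, where $\Sigma=\sum_{i\text{ coarse}}\chi(x_i/h_0)^2z_iz_i^\top$. Standard bounds for binomial variables and Gaussian matrices give $\|\Sigma\|\le C(mh_0+p+\lambda)$, except with negligible probability. This is at most $\tau^{-2}$, because $mh_0\delta^2\le p$. The conditional covariance is then at least $\tau^2\Pi/2$.

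Finally, $k$ is binomial. Since $h\le\delta$ and $s+1\ge2+1/s$,
\begin{equation}\label{eq:k}
\E k\lesssim m\delta h^s\le(h/\delta)\,m\delta^{s+1}\le(h/\delta)\,m\delta^{2+1/s}\le ph/\delta .
\end{equation}

\noindent\textbf{Step 3: the information in one message.} Let $\mathcal J_\ell=\E\|\nabla_u\log\Prob(M_\ell\mid\theta,u,\mathcal D_0)\|^2$. By \eqref{eq:blank} and Jensen's inequality, $\mathcal J_\ell\le\E\|\E(S\mid M_\ell,\theta,W,u)\|^2$. Here $S$ is as in Lemma~\ref{lem:key}, with $\varphi=\psi$ and the bounded weight $\chi(x/\delta)f'(z^\top u)/\{4\Prob(\text{blank}\mid x)\}$. We apply the lemma given $(W,u)$. Exceptional events contribute negligibly by the Cauchy--Schwarz inequality. Put $\varrho=\lambda^2h/\delta\le1$.

If $p\le\lambda$, we use part (a). Then $2h/\tau\le\varrho$. By \eqref{eq:k}, $\Prob(d<p)\lesssim\lambda h/\delta$ and
\[
\E\varrho^d\le\varrho^p\,\E\varrho^{-k}\le\varrho^p\exp(\E k/\varrho)\lesssim\varrho^p .
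\]
If $p>\lambda$, then $\E k\lesssim p/\lambda^2$, so $\Prob(k>p/2)$ is negligible. Also $\tau^2p=\delta^2/\lambda^2\ge\lambda h^2$, so part (b) applies. In both cases,
\[
\mathcal J_\ell\lesssim B\big\{mh(\lambda^2h/\delta)^p+\lambda^4h/\delta\big\}.
\]

\noindent\textbf{Step 4: conclusion.} We have $nB/\delta^p=p^2/\hg^{2s+1+p}$ and $LB/\delta=p^2/\hs^{2s+1}$. Hence
\[
\sum_\ell\mathcal J_\ell\lesssim\frac{p^2}{h^{2s}}\Big\{\lambda^{2p}(h/\hg)^{2s+1+p}+\lambda^4(h/\hs)^{2s+1}\Big\}\lesssim\frac{p^2}{h^{2s}} .
\]
The trace $\mathcal J_0$ of the Fisher information of $\mathcal D_0$ about $u$ is $O(mph)$. This is also $O(p^2/h^{2s})$, because $mh^{2s+1}\le p$. The total is thus at most $p/\sigma^2=\lambda^2p^2/h^{2s}$.

Reveal $\theta$ to the center. The messages are independent given $(\theta,u,\mathcal D_0)$, so their informations add. The van Trees inequality \citep{gill} gives
\[
\E\|\widehat\beta-\theta-u\|^2\ge\frac{p^2}{p/\sigma^2+\mathcal J_0+\sum_\ell\mathcal J_\ell}\ge\frac{p\sigma^2}2=\frac{h^{2s}}{2\lambda^2},
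\]
which is the claim.\qed

\begin{proof}[Proof of Corollary~\ref{cor:one}]
First, $(\hs/h_*)^{2s+1}=pm\delta/B\gtrapprox(m/p)^{(s+1)/(2s+1)}$. Next, $(\delta/h_*)^{2s+1}=L/(m/p)^{s-1}\ge1$ and $(\hg/h_*)^{2s+1+p}=(p/B)(\delta/h_*)^p$. Since $p^{1/p}\le2$, we get $\hg/h_*\gtrapprox(\delta/h_*)^{1/(2s+2)}$. Now apply Theorem~\ref{thm:one}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short-low}}

Put $\delta_0=\lambda^{-2}\min\{1,p/m\}$. For $t\ge1$ put $w_t=\delta_{t-1}^2$ and $\delta_t=w_t^{s+1}$. We must show that $\Risk_T(B)\ge c\delta_T/\lambda$. If $\delta_T<1/n$, the pooled bound suffices. Otherwise $T\le\lambda$ and $\delta_0^6\ge1/n$, so that $\lambda^{12}\le n$ and $m\le pn^{1/6}$. The hypothesis gives $L\le p$. Hence $n\le p^{12/5}$ and $p\ge\lambda^5$.

\medskip\noindent\textbf{Step 1: the family.} Let $\theta_t\sim\mathcal N(0,\tau_t^2I)$, $0\le t\le T$, be independent, with $\tau_t=\delta_t/(\lambda\sqrt p)$. Write $\theta$ for the whole collection and $\theta_{-t}$ for all its members except $\theta_t$. Put $\vartheta_t=\sum_{j<t}\theta_j$, $\beta=\vartheta_{T+1}$ and $f_t(a)=a\chi(a/\delta_t)$. Fix a function $\Lambda_1$ that is admissible at $0$ and equals $x/4$ on $[-1,1]$. Define
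\[
\eta(x,z)=\Lambda_1(x)+\frac{\chi(x)}4\Big\{f_0(z^\top\theta_0)+\sum_{t=1}^Tf_t(z^\top\theta_t)\,\psi\Big(\frac{x+z^\top\vartheta_t}{w_t}\Big)\Big\}.
\]
The perturbation $\eta-\Lambda_1$ and its first $s$ derivatives in $x$ are $O(\delta_0)$. Call $z$ good if $|z^\top\theta_t|\le\delta_t/2$ for all $t$. As before, this fails with negligible probability. For good $z$ and $x=-z^\top\beta$, we have $|x+z^\top\vartheta_t|\le\delta_t=w_t^{s+1}$ for $t\ge1$. All factors $\chi$ and $\psi$ then equal one, and $\eta=(x+z^\top\beta)/4=0$. So $\eta(\cdot,z)$ is admissible at $-z^\top\beta$.

Mark each observation \emph{active} with probability $\pi_0=C\delta_0$, and give its label the mean $\Lambda_1+(\eta-\Lambda_1)/\pi_0\in[-1,1]$. The other observations are blank, with label mean $\Lambda_1(x)$. For a set $A$ of machines, let $W_A$ record their marks, their active observations, and all values $z_i^\top\theta_j$ for these observations.

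Given $(\theta_{-t},W_A)$, the vector $\theta_t$ is Gaussian with covariance $\tau_t^2\Pi_A$, where $\Pi_A$ projects on the orthogonal complement of the active $z_i$. If $|A|\le T$, the expected number of these $z_i$ is $O(p/\lambda)$. So $\Pi_A$ has rank at least $p/2$, except with negligible probability.

Let $\mathcal T_t$ be the transcript of the first $t$ rounds, and define the conditional mutual information
\[
I_t=\max_{|A|\le T-t}I(\theta_t;\mathcal T_t\mid\theta_{-t},W_A).
\]
Clearly $I_0=0$. We shall prove that
\begin{equation}\label{eq:It}
I_t\le L^2B/p+L\,I_{t-1},\qquad1\le t\le T .
\end{equation}

\noindent\textbf{Step 2: reduction to one machine.} Fix $t$ and $A$. The event that $\mathcal T_t$ takes a given value is a product of events, one for each machine. The machines therefore remain independent given $(\mathcal T_t,\theta,W_A)$, and $\Prob(\mathcal T_t\mid\theta,W_A)$ is a product over the machines. The factors with $\ell\in A$ are free of $\theta$. By \eqref{eq:blank}, the score for $\theta_t$ is $\sum_{\ell\notin A}\E(S_\ell\mid\mathcal T_t,\theta,W_A)$, where
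\[
S_\ell=\sum_{i}\frac{y_i\chi(x_i)z_i}{4(1-\pi_0)\{1+y_i\Lambda_1(x_i)\}}\Big\{f_t'(z_i^\top\theta_t)\psi\Big(\frac{x_i+z_i^\top\vartheta_t}{w_t}\Big)+\sum_{j>t}\frac{f_j(z_i^\top\theta_j)}{w_j}\psi'\Big(\frac{x_i+z_i^\top\vartheta_j}{w_j}\Big)\Big\}
\]
and $i$ runs over the blank observations of machine $\ell$. By conditional independence, the expected inner product of two different terms of the score equals $\E\langle S_\ell,S_{\ell'}\rangle=0$.

For a Gaussian law with covariance at most $\tau^2I$, the logarithmic Sobolev inequality \citep{gross} states that $\E[q\log q]-\E q\log\E q\le\frac{\tau^2}2\E[\|\nabla q\|^2/q]$ for smooth $q>0$. Apply it to the probability of each transcript and sum over the transcripts. With Jensen's inequality we obtain
\begin{equation}\label{eq:lsi}
I(\theta_t;\mathcal T_t\mid\theta_{-t},W_A)\le\frac{\tau_t^2}2\sum_{\ell\notin A}\E\big\|\E(S_\ell\mid\mathcal T_t,\theta,W_{A\cup\{\ell\}})\big\|^2 .
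\end{equation}

\noindent\textbf{Step 3: comparison with a Gaussian.} Fix $\ell\notin A$, and let $D$ be its blank observations. Put $\mathcal F=(\theta_{-(t-1)},W_{A\cup\{\ell\}})$. Let $M$ consist of $\mathcal T_{t-1}$ and the message of machine $\ell$ in round $t$. It takes at most $2^{LTB}$ values.

Given $(\mathcal T_t,\theta,W_{A\cup\{\ell\}})$, the law of $D$ is its parameter-free law restricted to the values consistent with the messages of machine $\ell$. This restriction depends only on $(M,W_{\{\ell\}})$. The conditional expectation in \eqref{eq:lsi} is therefore $\Psi(\theta_{t-1})$, where $\Psi(v)$ is the conditional mean given $(M,\mathcal F)$ of $S_\ell$ with $\theta_{t-1}$ replaced by $v$. In the same way, $D$ is independent of $\theta$ given $(\mathcal T_{t-1},W_{A\cup\{\ell\}})$. Hence
\[
I(\theta_{t-1};M\mid\mathcal F)=I(\theta_{t-1};\mathcal T_{t-1}\mid\mathcal F)\le I_{t-1}.
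\]

The inequality of \citet{talagrand} bounds the squared Wasserstein distance to a Gaussian law with covariance at most $\tau^2I$ by $2\tau^2$ times the Kullback--Leibler divergence. Given $(M,\mathcal F)$, we can thus couple $\theta_{t-1}$ with a vector $\theta'$ whose law is the Gaussian law of $\theta_{t-1}$ given $\mathcal F$ alone, in such a way that
\[
\E\|\theta_{t-1}-\theta'\|^2\le2\tau_{t-1}^2I_{t-1}.
\]

Every $\vartheta_j$ in $S_\ell$ is $\theta_{t-1}$ plus a function of $\mathcal F$. The weights are free of $\theta_{t-1}$, and their bounds $C$ and $C\delta_j/w_j$ have a bounded sum. Also $\tau_{t-1}^2p\ge\lambda w_j^2$ for $j\ge t$. Lemma~\ref{lem:key}(b), applied given $\mathcal F$ to each term, and Minkowski's inequality give $\E\|\Psi(\theta')\|^2\lesssim LTB$.

As a function of $\theta_{t-1}$, the vector $S_\ell$ is Lipschitz with constant $Cw_t^{-1}\|\sum_iz_iz_i^\top\|$. Since $p\ge\lambda$, the excess of $\|\sum_iz_iz_i^\top\|$ over $C(m+p)$ has negligible fourth moment. Using $(m+p)^2\tau_{t-1}^2\le p$, we get
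\[
\E\|\Psi(\theta_{t-1})-\Psi(\theta')\|^2\lesssim w_t^{-2}\{(m+p)^2\tau_{t-1}^2I_{t-1}+1\}\le w_t^{-2}(pI_{t-1}+1).
\]
Insert both bounds in \eqref{eq:lsi}, and use $\tau_t^2\le w_t^2/(p\lambda^2)$. The result is $I_t\le CL(LTB+pI_{t-1})/(p\lambda^2)$. Since $T\le\lambda$, this proves \eqref{eq:It}.

\medskip\noindent\textbf{Step 4: conclusion.} By \eqref{eq:It}, $I_T\le TL^{T+1}B/p\le p$. Reveal $\theta_{-T}$ to the center. The Gaussian distortion--rate bound gives
\[
\E\|\widehat\beta-\beta\|^2\ge p\tau_T^2e^{-2I_T/p}\ge e^{-2}\delta_T^2/\lambda^2,
\]
which is the claim.\qed

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Here $\lambda\asymp\log p$, so Theorem~\ref{thm:short-up}(a) shows that $O(\log\log n)$ rounds suffice. Conversely, suppose that $(2s+2)^T\le(\log p)^{1/3}$. Then $TL^{T+1}\le p^\varepsilon$ for large $p$, and Theorem~\ref{thm:short-low} gives
\[
\Risk_T(B)\ge\exp\{-O((\log p)^{1/3}\log\log p)\}=L^{-o(1)} .
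\]
On the other hand $r_*\le L^{-2/5}$, and $L$ exceeds every power of $\log n$.
\end{proof}

\end{document}
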